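\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathcal L}}
\newcommand\A{{\mathcal A}}
\newcommand\V{{\mathcal V}}
\newcommand\FF{{\mathcal F}}
\newcommand\MM{{\mathcal M}}
\newcommand\DD{{\mathcal D}}
\newcommand\EE{{\mathcal E}}
\newcommand\OO{{\mathcal O}}
\newcommand\s{{\mathfrak s}}
\newcommand\g{{\mathfrak g}}
\newcommand\m{{\mathfrak m}}
\newcommand\del{\partial}
\newcommand\hot{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
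\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Superconformal algebras without a grading]
{Beyond the Kac--van de Leur conjecture: superconformal algebras without a grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lie superalgebras of growth one that contain the centerless Virasoro algebra, making no assumption on the action of $L_0$. We show that the ideal generated by the Virasoro algebra is spanned by coefficients of mutually local distributions. We then classify the finitely generated simple algebras of this kind. They arise from the Witt, special, contact and Cheng--Kac families by twisting with a principal bundle with connection on a curve \'etale over $\C^*$.
\end{abstract}

\maketitle

\section{Introduction}

The symmetries of a two-dimensional supersymmetric conformal field theory form a Lie superalgebra extending the Virasoro algebra. Victor Kac and Johan van de Leur \cite{KL} singled out a class of such extensions by three conditions: the superalgebra is simple, it contains the centerless Virasoro algebra $\V$, and it has growth one. They conjectured a list of the \emph{graded} members of this class, those on which $\ad L_0$ is diagonalizable with finite-dimensional eigenspaces. The exceptional algebra $CK(6)$ of \cite{CK} was added to the list later.

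The graded problem is now solved. Davide Fattori and Kac \cite{FK} classified finite simple conformal superalgebras. Kac, Michael Lau and Arturo Pianzola \cite{KLP} developed a theory of their twisted forms over differential rings. Yuly Billig \cite{B} considered Lie superalgebras $\LL\supset\V$ on which $\ad L_0$ is diagonalizable, with bounded multiplicities and with spectrum in finitely many cosets of $\Z$. We shall call these \emph{graded superconformal algebras}. Such an algebra is \emph{pluperfect} if $\V$ generates it as an ideal.

\medskip\noindent
{\bf Theorem.} (\cite{B}) {\it A pluperfect graded superconformal algebra is spanned by the coefficients of finitely many homogeneous mutually local distributions.}
\medskip

Starting from this result, Haibo Chen, Mingqian Liu and Yong Yang established the conjecture in a recent preprint.

\medskip\noindent
{\bf Theorem.} (\cite{CLY}) {\it A simple graded superconformal algebra belongs to the Witt, special, contact or Cheng--Kac family.}
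\medskip

Both proofs work with the weight decomposition throughout. Our aim is to remove the grading and keep only the growth condition. We obtain two results.

The first is locality (Theorem \ref{local}). In any Lie superalgebra $\LL\supset\V$ of growth one, the distributions $[L(z),y]$, $y\in\LL$, are mutually local. Their coefficients, together with those of their pairwise products, span the ideal generated by $\V$. Billig's theorem is the graded case.

The second is a classification of all finitely generated algebras satisfying the three conditions of Kac and van de Leur (Theorem \ref{main}). The four families persist, but the circle is replaced by an arbitrary affine curve \'etale over $\C^*$, and the twisting automorphism is replaced by a principal bundle with an arbitrary connection. Conversely, all such data give simple algebras of growth one. Some of them are not graded with respect to any Virasoro subalgebra. We do not decide when two sets of data give isomorphic algebras. Nor do we repeat the reduction to an explicit list carried out in \cite{CLY} in the graded case. Our proofs do not use \cite{B} or \cite{CLY}.

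We rely on two substantial results: the theorem of Billig and Vyacheslav Futorny \cite{BF} on annihilators of cuspidal modules, and Kac's classification of simple linearly compact Lie superalgebras \cite{K2}. The idea of passing to a linearly compact algebra comes from \cite{DK} and \cite{FK}, where that algebra is built from a given conformal superalgebra. Here we find it by completing $\LL$ at a generic point of $\C^*$. Our notion of a twisted form is modelled on \cite{KLP}.

Section 2 contains the definitions and the main theorems. In Section 3 we extend the Billig--Futorny identity to modules with no weight decomposition, and in Section 4 we deduce locality. We construct the completion in Section 5 and the curve in Section 6. The classification is proved in Section 7, and two special cases are treated in Section 8.

\section{Algebras of growth one and twisted forms}

The ground field is $\C$. Subalgebras, ideals and submodules of superspaces are $\Z_2$-graded. Put $\A=\C[t,t^{-1}]$ and $\del=d/dt$. The algebra $\V=\A\del$ has the basis $L_n=-t^{n+1}\del$, with $[L_n,L_k]=(n-k)L_{n+k}$. We write $L(z)=\sum_n L_nz^{-n-2}$. Distributions $a(z)$, $b(z)$ are \emph{mutually local} if $(z-w)^N[a(z),b(w)]=0$ for some $N$.

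\begin{definition}
A Lie superalgebra has \emph{linear growth} if it is the union of subspaces $\FF_1\subset\FF_2\subset\dots$ such that $[\FF_a,\FF_b]\subset\FF_{a+b}$ and $\dim\FF_n\le Cn$ for some integer $C$. It has \emph{growth one} if all its finitely generated subalgebras have linear growth.
\end{definition}

The second condition is that of \cite{KL}, and the two agree for finitely generated algebras. Graded superconformal algebras have linear growth: take $\FF_n=\bigoplus_{|j|\le n}\LL_j$. When the algebra contains $\V$, we rescale the filtration so that $L_0,L_{\pm1},L_{\pm2}\in\FF_1$. Then $L_k\in\FF_n$ for $|k|\le n$.

For a Lie superalgebra $\g\supset\V$, let $I(\g)$ be the ideal generated by $\V$.

\begin{lemma}\label{ideal}
We have $I(\g)=Y+[Y,Y]$, where $Y=[\V,\g]$.
\end{lemma}

\begin{proof}
Since $\V$ is perfect, $\V\subset Y=[\V,Y]$. For $a\in\g$, $\eta\in\V$, $y\in Y$ we have $[a,[\eta,y]]=[\eta,[a,y]]-[[\eta,a],y]$. Hence $[\g,Y]\subset Y+[Y,Y]$. Finally, $[\g,[Y,Y]]\subset[\g,Y]$.
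\end{proof}

\begin{theorem}\label{local}
Let $\LL\supset\V$ be a Lie superalgebra of growth one. The distributions $y(z)=[L(z),y]$, $y\in\LL$, and their pairwise $n$-th products, $n\ge0$, form a mutually local family whose coefficients span $I(\LL)$.
\end{theorem}

The classification takes longer to state. A \emph{differential algebra} is a commutative unital algebra $R$ with a derivation, written $\del f=f'$. It gives a Lie algebra $R\del$ with $[f\del,g\del]=(fg'-f'g)\del$. Once a point $p\in\C^*$ is chosen, we put $x=t-p$ and $\V_n=x^n\V$.

\begin{lemma}\label{vect}
(a) Let $R\supset\A$ be a differential algebra. Then $I(R\del)=R\del$. Every subalgebra of $R\del$ containing $\V$ equals $B\del$ for a differential subalgebra $B\subset R$.

(b) A non-zero $\V_n$-submodule of $\V$ contains $\V_k$ for some $k$.
\end{lemma}

\begin{proof}
Expanding the brackets gives
\begin{equation}\label{mult}
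[t^2f\del,[g\del,h\del]]-2[tf\del,[tg\del,h\del]]+[f\del,[t^2g\del,h\del]]=-4fgh\,\del .
\end{equation}
So $I(R\del)=R\del$, and every $\V$-submodule of $R\del$ is an $\A$-module. The identities $[\del,f\del]=f'\del$ and $[f\del,tg\del]-t[f\del,g\del]=fg\del$ complete (a).

By (\ref{mult}), the submodule in (b) is stable under multiplication by $x^{2n}\A$. Its largest $\A$-submodule $h\V$ is therefore non-zero, and it is $\V_n$-stable by the Leibniz rule. Thus $h$ divides $x^nh'$, so $h$ has no zeros in $\C^*\setminus\{p\}$.
\end{proof}

We let a Lie superalgebra act on its dual on the right, by $\varphi\cdot y=\varphi\circ\ad y$. The following is the growth one case of Kac's classification. Hats indicate vector fields with formal power series coefficients.

\begin{theorem}[\cite{K2}, see also \cite{FK}]\label{kac}
Let $\s$ be an infinite-dimensional linearly compact Lie superalgebra with no proper non-zero closed ideals. Suppose that $\dim(V+V\cdot\s+\dots+V\cdot\s^k)=O(k)$ for every finite-dimensional subspace $V$ of its continuous dual. Then $\s$ is one of the simple linearly compact superalgebras
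\begin{equation}\label{list}
\widehat W(1,n),\quad \widehat S'(1,n)\ (n\ge2),\quad \widehat K(1,n),\quad E(1,6).
\end{equation}
\end{theorem}

A \emph{conformal pair} $(\s,\iota)$ consists of an algebra $\s$ from (\ref{list}) and a continuous embedding $\iota$ of $\C[[x]]\del$ into its even part. Put $e_k=\iota(x^k\del)$. Let $D$ be the continuous dual of $\s$, and define $T\varphi=\varphi\cdot e_0$ for $\varphi\in D$.

For a differential algebra $R$, the space $R\hot\s=\Hom_\C(D,R)$ is a Lie superalgebra over $R$. Consider its $\C$-subalgebra
\begin{align*}
\s(R)&=\{s\in R\hot\s \mid s'=[e_0,s]\}\\
&=\{s:D\to R\mid s(\varphi)'=s(T\varphi)\text{ for all }\varphi\in D\}.
\end{align*}
For example, the obvious embedding $\iota$ into $\widehat W(1,n)$ gives the algebra of vector fields in one even and $n$ odd variables with coefficients in $R$. In general, put
$$\ell_f=\sum_{k\ge0}\frac{f^{(k)}}{k!}\,e_k\in\s(R),\qquad f\in R.$$
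The map $f\del\mapsto\ell_f$ is a homomorphism $R\del\to\s(R)$. Since $\iota$ is injective, there is $\varphi_0\in D$ with $\varphi_0(e_k)=\delta_{k,0}$, and then $\ell_f(\varphi_0)=f$. So for $R\supset\A$ we may identify $\V$ with $\ell_\A$.

\begin{definition}
Let $(\s,\iota)$ be a conformal pair. Suppose we are given:

(T1) an irreducible affine curve $X$ with an \'etale map $t:X\to\C^*$, so that $\del$ extends uniquely to $B=\C[X]$;

(T2) a linear algebraic group $G$ acting on $\s$ by continuous automorphisms that fix every $e_k$, the action on $D$ being rational;

(T3) a principal $G$-bundle $\operatorname{Spec}P\to X$ with a connection, that is, a $G$-invariant derivation of $P$ extending $\del$.

We call the algebra of invariants $\s(P)^G$ a \emph{twisted form of $\s$ over $X$}. It contains $\ell_B$, and hence $\V$.
\end{definition}

\begin{theorem}\label{main}
For a Lie superalgebra $\LL\supset\V$ the following are equivalent:

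(a) $\LL$ is simple, finitely generated and of growth one;

(b) $\LL$ is simple and has linear growth;

(c) $\LL\cong I\big(\s(P)^G\big)$ for some twisted form $\s(P)^G$, by an isomorphism that is the identity on $\V$.
\end{theorem}

The passage to the ideal $I$ is already needed in the graded case, where it turns $K(1,4)$ into $K'(1,4)$.

\begin{example}
Take $\s=\widehat W(1,0)$, $G=1$ and $X=\C\setminus\{0,1\}$, so that $\LL=\Der\C[X]$. A non-zero $\eta\in\LL$ cannot vanish at all three punctures of $X$. At a puncture where it does not vanish, $\ad\eta$ increases the order of every sufficiently high pole. So $\LL$ has no non-zero $\ad$-locally finite element, and it is not isomorphic to any graded superconformal algebra.
\end{example}

Finite generation cannot be dropped from (a), as $\Der\C(t)$ shows. Linear growth cannot be relaxed to quadratic growth in (b), as $\Der\C[t^{\pm1},u^{\pm1}]$ shows.

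\section{Modules of finite slope for the Virasoro algebra}

We consider the following condition on a $\V$-module $M$:
$$(z-w)^NL(z)L(w)=0\quad\text{on }M.\leqno{(*_N)}$$
It says that the operators $\sum_{a=0}^N(-1)^a\binom NaL_{i+a}L_{j-a}$ vanish for all $i,j\in\Z$. Equivalently, the map $f\otimes g\mapsto(f\del)(g\del)$ from $\A\otimes\A$ to $\operatorname{End}M$ vanishes on the ideal generated by $(t\otimes1-1\otimes t)^N$.

A module is \emph{cuspidal} if $L_0$ is diagonalizable on it, with bounded multiplicities and with spectrum in finitely many cosets of $\Z$.

\begin{theorem}[\cite{BF}]\label{BF}
Every cuspidal module satisfies $(*_N)$ for some $N$.
\end{theorem}

Write $Z_i=L(z_i)$ and $z_{ij}=z_i-z_j$. The Virasoro relations give $z_{ij}[Z_i,Z_j]=2Z_i\,\delta(z_i-z_j)$. So for any polynomial $f$,
\begin{equation}\label{res}
z_{ij}^2[Z_i,Z_j]=0,\qquad \Res_{z_j} f\,z_{ij}[Z_i,Z_j]=2f|_{z_j=z_i}\,Z_i .
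\end{equation}
The next lemma is a version, in terms of distributions, of the computation with differentiators in \cite{BF}.

\begin{lemma}\label{ext}
If $M'$ and $M/M'$ satisfy $(*_N)$ with $N\ge1$, then $M$ satisfies $(*_{4N})$.
\end{lemma}

\begin{proof}
On $M$ we have $(z_{12}z_{34})^NZ_1Z_2Z_3Z_4=0$, and the same with $z_2$ and $z_3$ exchanged. Hence
$$(z_{12}z_{34}z_{13}z_{24})^NZ_1[Z_2,Z_3]Z_4=0.$$
Apply (\ref{res}) and rename $z_4$ as $z_3$. This gives $(z_{12}z_{23})^{2N}Z_1Z_2Z_3=0$, and so $(z_{12}z_{23})^{2N}Z_2Z_1Z_3=0$. The polynomial factor is symmetric in $z_1$ and $z_3$, so it also annihilates $Z_2[Z_1,Z_3]$. A second use of (\ref{res}) gives $z_{12}^{4N}Z_2Z_1=0$.
\end{proof}

We say that $M$ has \emph{slope at most $C$} if for every finite-dimensional $V\subset M$
$$\dim\sum_{|k|\le n}\big(L_kV+L_0^{|k|}V\big)\le Cn+O(1).$$
This property passes to subquotients. It holds for the adjoint action on a superalgebra $\LL\supset\V$ of linear growth.

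\begin{proposition}\label{slope}
A module of slope at most $C$ satisfies $(*_N)$ for some $N$.
\end{proposition}

\begin{proof}
Put $h=L_0$, so that $L_kf(h)=f(h+k)L_k$. The $\C[h]$-torsion of $M$ is a submodule $M_0$, and it contains the submodule $M_1$ of $\V$-invariants. By Lemma \ref{ext}, it suffices to treat $M/M_0$ and $Q=M_0/M_1$.

For $M/M_0$ we use the weighting construction (cf.\ \cite{N}). This module has rank $r\le C$ over $\C[h]$. It embeds in $\C(h)\otimes_{\C[h]}M\cong\C(h)^r$, where the $L_k$ act semilinearly by matrices of rational functions. Choose a coset $\lambda+\Z$ that avoids the countably many poles of these matrices. Let $R$ be the ring of rational functions regular on $\lambda+\Z$. Then
$$\bigoplus_{\mu\in\lambda+\Z}R^r/(h-\mu)R^r$$
is a cuspidal module, in which $L_k$ maps the summand $\mu$ to the summand $\mu-k$. It satisfies some $(*_N)$ by Theorem \ref{BF}. The matrices of the corresponding operators on $\C(h)^r$ vanish on $\lambda+\Z$, so they are zero.

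Now consider $Q$. It is the sum of its generalized weight spaces, and it has no non-zero invariants because $\V$ is perfect. We claim that the submodule $Q^+=\{v\in Q\mid L_jv=0\text{ for }j\gg0\}$ is zero. If not, its $L_0$-eigenvectors with eigenvalues in a suitable coset of $\Z$ span a submodule $Q'\ne0$.

Let $V$ be a finite-dimensional subspace of a weight space of $Q'$, and choose $j_0\ge1$ with $L_jV=0$ for $j\ge j_0$. Suppose that $a\ge j_0+2$, $v\in V$ and $L_{-a}v=0$. Taking commutators, we get $L_iv=0$ for all $i\ge-2$. Thus $v$ is invariant, and $v=0$. The spaces $L_{-a}V$ therefore have dimension $\dim V$ for large $a$, and they have distinct weights. So $\dim V\le C$, and $Q'$ is cuspidal and satisfies some $(*_N)$. Take $0\ne v\in Q'$ and the largest $s$ with $L_sv\ne0$. For every $i$,
$$0=\sum_{a=0}^N(-1)^a\binom NaL_{i+a}L_{s+N-a}v=(-1)^NL_{i+N}L_sv .$$
So $L_sv$ is a non-zero invariant. This contradiction proves the claim.

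We finish with an argument familiar from the theory of Harish-Chandra modules (cf.\ \cite{M}). For $k\ge1$, the subalgebra generated by $L_k$ and $L_{k+1}$ contains $L_j$ for all large $j$. By the claim, $v\mapsto(L_kv,L_{k+1}v)$ is injective on $Q$. Let $V$ be a finite sum of finite-dimensional subspaces of generalized weight spaces whose weights are pairwise distinct modulo $\Z$. The sum of the spaces $L_kV$ is direct, and $\dim L_kV+\dim L_{k+1}V\ge\dim V$ for $k\ge1$. Hence $\dim V\le2C$.

So $Q$ is supported on finitely many cosets, and its generalized weight spaces have bounded dimension. The nilpotent part of $L_0$ is then a nilpotent endomorphism of the module $Q$. The kernels of its powers form a finite filtration with cuspidal quotients. Theorem \ref{BF} and Lemma \ref{ext} complete the proof.
\end{proof}

\section{Locality of distributions}

\begin{proof}[Proof of Theorem \ref{local}]
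Let $u,v\in\LL$ be homogeneous with respect to parity. The subalgebra generated by $\V$, $u$ and $v$ has linear growth, so it satisfies some $(*_N)$ by Proposition \ref{slope}. We work in this subalgebra, with $Z_i=\ad L(z_i)$. Applying $z_{12}^NZ_1Z_2$ to a bracket $[y,v]$ gives
$$z_{12}^N\big([Z_1y,Z_2v]+[Z_2y,Z_1v]\big)=0 .$$
Substitute $y=Z_3u$ and multiply by $z_{23}^N$, which removes the second term. We see that $[Z_1Z_3u,Z_2v]$ is annihilated by $(z_{12}z_{23})^N$. It is also annihilated by $z_{13}^N$. Since $z_{12}+z_{23}=z_{13}$, the ideal generated by these two polynomials contains $z_{12}^{3N}$ and $z_{23}^{3N}$. Exchanging $z_1$ and $z_3$ in the second resulting relation, we obtain
$$z_{12}^{3N}[Z_1Z_3u,Z_2v]=0,\qquad z_{12}^{3N}[Z_3Z_1u,Z_2v]=0 .$$
Subtracting and applying (\ref{res}) gives $z_{12}^{3N}[Z_1u,Z_2v]=0$. So $u(z)$ and $v(z)$ are mutually local.

By Dong's Lemma (\cite{K1}, Lemma 3.2), the family remains mutually local when the $n$-th products are added. The coefficients of the $y(z)$ span $Y=[\V,\LL]$. By the commutator formula for local distributions, the coefficients of the products span $[Y,Y]$. It remains to apply Lemma \ref{ideal}.
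\end{proof}

If $\LL$ is a graded superconformal algebra, the $\C[z,z^{-1}]$-span of the $y(z)$ is the cover of $\LL$ introduced in \cite{BF}. It is shown there to be cuspidal, so it is generated by finitely many $y(z)$ with $y$ a weight vector. This recovers the theorem of \cite{B}.

\section{Completion at a generic point}

Let $\g\supset\V$ be a Lie superalgebra, and fix $p\in\C^*$. For $\varphi\in\g^*$ put $\beta_\varphi(u,v)=\varphi([u,v])$. This form has finite rank exactly when $\dim\varphi\cdot\g<\infty$. For homogeneous elements,
\begin{equation}\label{beta}
\beta_{\varphi\cdot a}(u,v)=\beta_\varphi([a,u],v)\pm\beta_\varphi(u,[a,v]),
\end{equation}
with the plus sign when $a$ is even. Define
$$E_n=\{\varphi\in\g^*\mid \dim\varphi\cdot\g<\infty,\ \ \varphi\cdot\V_n=0\},\qquad E=\bigcup_{n\ge0}E_n,$$
and put $T\varphi=\varphi\cdot\del$. For $\g=\V$, the elements of $E$ are the one-point local functions of \cite{PS}.

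\begin{lemma}\label{E}
(a) $E$ is a $\g$-submodule of $\g^*$, and $E_n\cdot\V\subset E_{n+1}$.

(b) The elements of $E_0$ vanish on $I(\g)$.

(c) For $n\ge1$, the map $T:E_n/E_{n-1}\to E_{n+1}/E_n$ is injective.

(d) Let $D\subset E$ be a submodule, put $D_n=D\cap E_n$, and assume $D_0=0$. Suppose that $\dim D_n=O(n)$, or that $D$ has finite rank over $\C[T]$. Then each $D_n$ is finite-dimensional, $D$ is free of finite rank over $\C[T]$, and $D_{n+1}=D_n+TD_n$ for large $n$.
\end{lemma}

\begin{proof}
Let $\varphi\in E_n$. For $y\in\g$ and $\xi\in\V_n$ we have $(\varphi\cdot y)\cdot\xi=\varphi\cdot[y,\xi]$. So $\varphi\cdot\g$ is a finite-dimensional $\V_n$-module. Its annihilator contains some $\V_k$ by Lemma \ref{vect}(b). Together with (\ref{beta}) and $[\V,\V_{n+1}]\subset\V_n$, this proves (a).

If $n=0$, this module is trivial, since $\V$ is simple. Then $\varphi$ vanishes on $[\V,\g]$ and on $[\g,[\V,\g]]$, and Lemma \ref{ideal} gives (b).

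If $\varphi$ and $T\varphi$ lie in $E_n$, then $\varphi$ is annihilated by $\V_n+[\del,\V_n]=\V_{n-1}$. This is (c).

By (c), the dimensions of $D_n/D_{n-1}$ are non-decreasing and do not exceed the rank of $D$. Under either hypothesis of (d) they are bounded, and hence eventually constant. So $\operatorname{gr}D$ is finitely generated and torsion-free over $\C[T]$, and (d) follows.
\end{proof}

For the rest of this section $\LL\supset\V$ is simple and has linear growth. Fix $N\ge1$ such that $(*_N)$ holds on $\LL$.

\begin{lemma}\label{generic}
For all $p\in\C^*$ outside a countable set:

(a) $\dim[\V,\LL]/[\V_n,\LL]\le Cn$ for all $n$;

(b) $\del\notin[\V_N,\LL]$.
\end{lemma}

\begin{proof}
Suppose that (a) fails for uncountably many $p$. Then there are $n$, $m$ and distinct points $p_1,p_2,\dots$ such that the image of $[\V,\FF_m]$ in each $\LL/[(t-p_i)^n\V,\LL]$ has dimension at least $Cn+1$. By the Chinese remainder theorem, the span of the $t^k\del$, $0\le k<rn$, maps onto $\bigoplus_{i\le r}\V/(t-p_i)^n\V$. This span lies in $\FF_{rn}$. So a subspace of $\FF_{rn+m}$ maps onto the direct sum of the first $r$ images. This gives $r(Cn+1)\le C(rn+m)$, which is false for large $r$.

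For (b) we use the cover from \cite{BF}. Make $\Hom_\C(\A,\LL)$ an $\A$-module by $(f\psi)(g)=\psi(fg)$. Let $\widehat\LL$ be the submodule generated by the maps $\psi_y(g)=[g\del,y]$, $y\in\LL$. It has countable dimension, and $\psi_\del$ is not a torsion element.

Modulo $(t\otimes1-1\otimes t)^N$, the element $1\otimes x^N$ is divisible by $x\otimes1$. So $(*_N)$ implies $\psi_y\in(t-p)\widehat\LL$ for all $y\in[\V_N,\LL]$. If (b) fails at $p$, then $\psi_\del=(t-p)\chi_p$ with $\chi_p\in\widehat\LL$. The images $\psi_\del/(t-p)$ of the $\chi_p$ in $\C(t)\otimes_\A\widehat\LL$ are linearly independent over $\C$. Hence there are at most countably many such $p$.
\end{proof}

Fix $p$ as in Lemma \ref{generic}, and form the space $E\subset\LL^*$.

\begin{lemma}\label{nonzero}
The space $E$ is non-zero.
\end{lemma}

\begin{proof}
Choose an even $\varphi\in\LL^*$ with $\varphi\cdot\V_N=0$ and $\varphi(\del)\ne0$. The form $\beta=\beta_\varphi$ is $\V_N$-invariant. Since $\V$ is perfect, there are $\eta,\zeta\in\V$ with $(\varphi\cdot\eta)\cdot\zeta\ne0$. This functional is annihilated by $\V_{N+2}$. We show that its form has finite rank.

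Let $\xi\in\V_{3N}$. Modulo $(t\otimes1-1\otimes t)^N$, the element $1\otimes x^{3N}$ is divisible by $x^N\otimes x^N$. The ideal generated by $(t\otimes1-1\otimes t)^N$ is stable under the exchange of the two factors. So by $(*_N)$ there are $\eta_i,\xi_i\in\V_N$ such that, as operators on $\LL$,
$$\eta\xi=\sum_i\eta_i\xi_i,\qquad \xi\eta=\sum_i\xi_i\eta_i .$$
By (\ref{beta}) and the invariance of $\beta$,
\begin{align*}
\beta_{\varphi\cdot\eta}(\xi u,v)&=\beta(\eta\xi u,v)-\beta(u,\xi\eta v)\\
&=\sum_i\big(\beta(\eta_i\xi_iu,v)-\beta(u,\xi_i\eta_iv)\big)=0 .
\end{align*}
Thus $[\V_{3N},\LL]$ lies in the radical of $\beta_{\varphi\cdot\eta}$. By Lemma \ref{generic}(a), the restriction of this form to $[\V,\LL]\times\LL$ has finite rank. Applying (\ref{beta}) with $a=\zeta$, we conclude that $\beta_{(\varphi\cdot\eta)\cdot\zeta}$ has finite rank.
\end{proof}

\begin{proposition}\label{compl}
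There are a conformal pair $(\s,\iota)$ and an embedding $\LL\to\s$ with dense image, whose restriction to $\V$ is the Taylor expansion at $p$ followed by $\iota$.
\end{proposition}

\begin{proof}
We have $E_0=0$ by Lemma \ref{E}(b). So $E_n$ embeds in the dual of $[\V,\LL]/[\V_n,\LL]$, and $\dim E_n\le Cn$. Hence Lemma \ref{E}(d) applies to all submodules of $E$.

Choose a non-zero submodule $E'\subset E$ of least rank over $\C[T]$, and put $D=E'\cdot\LL$. Then $D\ne0$, because $E_0=0$. If $0\ne E''\subset E'$ is a submodule, then $E'/E''$ is finite-dimensional. The infinite-dimensional simple algebra $\LL$ acts trivially on it, so $D\subset E''$. Thus $D$ is irreducible.

For $\varphi\in D$ we have $\beta_\varphi\in D\otimes D$. Dualizing the map $\varphi\mapsto\beta_\varphi$ gives a continuous bracket on the linearly compact space $\s=D^*$. The natural map $\LL\to\s$ respects brackets and has dense image. So $\s$ is a Lie superalgebra, and the map is injective because $\LL$ is simple. Since $D$ is irreducible, $\s$ has no proper non-zero closed ideals.

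Choose $l$ with $D_{n+1}=D_n+TD_n$ for $n\ge l$, and $c$ with $D_l\cdot\LL\subset D_{l+c}$. From $(T\varphi)\cdot y=T(\varphi\cdot y)+\varphi\cdot[\del,y]$ we get by induction that $D_n\cdot\s=D_n\cdot\LL\subset D_{n+c}$ for $n\ge l$. So Theorem \ref{kac} applies to $\s$.

Each $\varphi\in D_n$ vanishes on $[\V_n,\V]$, which contains some $\V_k$. Hence $\V\to\s$ extends to a continuous homomorphism $\iota$ from $\C[[x]]\del$. It is injective because $\C[[x]]\del$ is simple.
\end{proof}

\section{Jets and the curve of a simple superalgebra}

We first consider an arbitrary conformal pair $(\s,\iota)$. View $\V$ as a subalgebra of $\s$ by expanding at a point of $\C^*$. By continuity of the bracket, $D$ lies in the space $E$ attached to $\g=\s$, and
$$D_n=\{\varphi\in D\mid\varphi\cdot e_k=0\text{ for all }k\ge n\}.$$
The ideal $I(\s)$ is dense, so $D_0=0$. The terms of the standard filtration of an algebra in (\ref{list}) have linearly growing codimension, and $\ad e_0$ shifts this filtration by a bounded amount. So $D$ has finite rank over $\C[T]$, and Lemma \ref{E}(d) applies. Fix $l\ge1$ such that $D_{n+1}=D_n+TD_n$ for $n\ge l$.

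Put $U_m=D_m^*$, and let $j_m:R\hot\s\to R\otimes U_m$ be the restriction to $D_m$. For each $m$ there is $m'$ such that $j_m[s_1,s_2]$ is an $R$-bilinear function of $j_{m'}(s_1)$ and $j_{m'}(s_2)$.

\begin{lemma}\label{jets}
Let $R\supset\A$ be a differential algebra.

(a) If $a_i\in R$, $s_i\in\s(R)$ and $\sum a_i\,j_{2l}(s_i)=0$, then $\sum[\ell_{a_i},s_i]=0$.

(b) Let $B$ be a differential subalgebra with $\A\subset B\subset R$. Let $J\subset\g$ be subalgebras of $\s(R)$ such that $\V\subset\g$, $[\ell_B,J]\subset J$ and $j_{2l}(\g)\subset B\,j_{2l}(J)$. Then $I(\g)\subset J$.
\end{lemma}

\begin{proof}
Differentiate the relation in (a), using $s_i(\varphi)'=s_i(T\varphi)$. By induction, $\sum a_i^{(k)}s_i$ vanishes on $D_{2l-k}$. For $\varphi\in D_l$ we have $\varphi\cdot e_k\in D_{l+1}$, and so
$$\sum_i[\ell_{a_i},s_i](\varphi)=\sum_{k<l}\frac1{k!}\sum_ia_i^{(k)}s_i(\varphi\cdot e_k)=0 .$$
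An element of $\s(R)$ that vanishes on $D_l$ is zero, because $D=\C[T]D_l$.

In (b), let $s\in\g$ and write $j_{2l}(s)=\sum b_i\,j_{2l}(y_i)$ with $b_i\in B$, $y_i\in J$. By (a), $[\ell_f,s]=\sum[\ell_{fb_i},y_i]\in J$ for all $f\in\A$. Now apply Lemma \ref{ideal}.
\end{proof}

We return to a simple $\LL\supset\V$ of linear growth, and to the pair given by Proposition \ref{compl}. Put $\OO=\C[[x]]$, $F=\C((x))$ and $\Bbbk=\C(t)\subset F$. The map $y\mapsto\exp(x\ad e_0)y$ is an isomorphism $\s\to\s(\OO)$, inverse to evaluation at $x=0$. We use it to regard $\LL$ as a subalgebra of $\s(\OO)$. Then $f\del\in\V$ becomes $\ell_f$, and density gives
$$\OO\,j_m(\LL)=\OO\otimes U_m .$$
The span $\A\LL$ is a subalgebra of $\OO\hot\s$. It contains the elements
\begin{equation}\label{ek}
e_k=\sum_{i=0}^k\binom ki(-t)^{k-i}\,\ell_{t^i}.
\end{equation}

\begin{lemma}\label{irr}
For every field $\Phi\supset F$, the action of $\LL\subset\Phi\hot\s$ on $\Phi\otimes D$ is irreducible over $\Phi$.
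\end{lemma}

\begin{proof}
The $\s$-module $D$ is irreducible and has countable dimension over $\C$. By Dixmier's form of Schur's lemma and the Jacobson density theorem, $\s$ and the parity operator generate a dense algebra of operators on $D$. So $\Phi\otimes D$ is irreducible under $\Phi\hot\s$. The $\Phi$-span of $\LL$ is dense in $\Phi\hot\s$, and hence has the same invariant subspaces.
\end{proof}

\begin{lemma}\label{finite}
The space $\MM_m=\Bbbk\,j_m(\LL)\subset F\otimes U_m$ is finite-dimensional over $\Bbbk$.
\end{lemma}

\begin{proof}
Put $H=\A\,j_m(\LL)$ and $Y=[\V,\LL]$. For $f\in\A$ and $y\in\LL$, formula (\ref{ek}) gives
$$j_m[\ell_f,y]=\sum_{k<m}\frac{f^{(k)}}{k!}\,j_m[e_k,y]\in\sum_{k<m}f^{(k)}H .$$
So for $a\in\C^*$, the map $j_m$ sends $[(t-a)^m\V,\LL]$ into $(t-a)H$. By Lemma \ref{generic}(a), the image of $Y$ in $H/(t-a)H$ has dimension at most $Cm$ for all but countably many $a$.

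On the other hand, finitely many $\Bbbk$-independent elements of $H$ remain independent in $H/(t-a)H$ for all but countably many $a$. To see this, complete them to a basis of $\MM_m$. Since $H$ has countable dimension, the coordinates of its elements have only countably many poles in total.

Therefore $\dim_\Bbbk\Bbbk\,j_m(Y)\le Cm$ for every $m$. The lemma follows, because $\LL=Y+[Y,Y]$ and the bracket is bilinear on jets.
\end{proof}

\begin{proposition}\label{field}
There is a finite extension $K\subset F$ of $\Bbbk$ such that every $\MM_m$ is a $K$-subspace and $F\otimes_K\MM_m=F\otimes U_m$.
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraic closure of $F$. The group $\Gamma=\Aut(\Omega/\Bbbk)$ has fixed field $\Bbbk$. It acts semilinearly on $\Hom_\C(\LL,\Omega)$, commuting with the action of $\Bbbk\otimes\LL$. Sending $\varphi$ to the function $y\mapsto y(\varphi)$ identifies $\Omega\otimes D$ with a submodule $\Delta\subset\Hom_\C(\LL,\Omega)$. By Lemma \ref{irr}, all its translates $\gamma\Delta$ are irreducible.

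The matrix coefficients $y\mapsto s(\alpha\cdot y)$, where $\alpha\in\Delta$ and $s\in\Delta^*=\Omega\hot\s$, belong to $\Delta$ by skew-symmetry of the bracket. The same then holds for each $\gamma\Delta$. So two isomorphic translates share a non-zero element, and therefore coincide. It follows that the sum of the distinct translates is direct.

Take $m$ with $n=\dim D_m>0$, and let $\Delta_m\subset\Delta$ be the image of $\Omega\otimes D_m$. Every $\gamma\Delta_m$ consists of functions that factor through $\Bbbk$-linear maps $\MM_m\to\Omega$. By Lemma \ref{finite}, the number $d$ of translates of $\Delta$ is finite, and
$$dn\le\dim_\Bbbk\MM_m .$$
Let $\Gamma_1$ be the stabilizer of $\Delta$, and let $K$ be its fixed field. Each element of $K$ has at most $d$ conjugates under $\Gamma$, so $[K:\Bbbk]\le d$. The group $\Gamma_1$ preserves $\Delta_m$, since $\Delta_m$ is the common kernel in $\Delta$ of the elements of $\Bbbk\otimes\LL$ given by the right side of (\ref{ek}) for $k\ge m$.

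Choose $y_1,\dots,y_n\in\LL$ whose $m$-jets form a basis of $F\otimes U_m$, and write $j_m(y)=\sum b_i(y)j_m(y_i)$ for $y\in\LL$. The function $b_i$ is the only element of $\Delta_m$ with $b_i(y_j)=\delta_{i,j}$. So it is fixed by $\Gamma_1$ and takes values in $K\cap F$. Hence
$$dn\le\dim_\Bbbk\MM_m\le[K\cap F:\Bbbk]\,n\le[K:\Bbbk]\,n\le dn .$$
All of these are equalities. Thus $K\subset F$ and $\MM_m=\bigoplus_iK\,j_m(y_i)$.
\end{proof}

The field $K$ is algebraic over $\Bbbk$, so it is stable under $\del$. Define
$$B=\{b\in K\mid\ell_b\in\LL\}.$$
By Lemma \ref{vect}(a), $B$ is a differential algebra containing $\A$. It lies in $\OO$, because $b=\ell_b(\varphi_0)$.

\begin{proposition}\label{curve}
We have $B=\C[X]$, where $X$ is an affine curve with function field $K$ that is \'etale over $\C^*$.
\end{proposition}

\begin{proof}
Let $b\in K$. By (\ref{ek}) and Proposition \ref{field}, $j_{2l}(\ell_b)\in\MM_{2l}$. So $g\,j_{2l}(\ell_b)\in\A\,j_{2l}(\LL)$ for some non-zero $g\in\A$. Lemma \ref{jets}(a) gives $[\ell_{fg},\ell_b]\in\LL$ for all $f\in\A$, that is, $fgb'-(fg)'b\in B$. Comparing $f=t$ with $f=1$, we get $gb\in B$. Hence $K$ is the field of fractions of $B$.

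Let $X$ be the set of places of $K$ at which all elements of $B$ are regular. These places lie over $\C^*$, and they are unramified. Indeed, at a ramified place over $a\in\C^*$, some element of $B$ has a fractional exponent in its Puiseux expansion in $t-a$. A high derivative of that element has a pole.

Suppose that infinitely many places lie outside $X$. Then we can choose $b_1,b_2,\ldots\in B$ such that $b_i$ has a pole at an unramified place over $\C^*$ where $b_1,\dots,b_{i-1}$ are regular. The $\ell_{b_i}$ are independent over $\C[\ad\del]$. But $\del\in\FF_1$, so the rank of $\LL$ over $\C[\ad\del]$ is at most $C$. This is a contradiction.

So $X$ is an affine curve \'etale over $\C^*$, and $\C[X]$ is the integral closure of $B$. Being a finitely generated algebra, $\C[X]$ is a finite $B$-module. The conductor $\{c\mid c\,\C[X]\subset B\}$ is therefore a non-zero ideal of $\C[X]$, and it is stable under $\del$. Since $\del$ lowers the order of a zero at every point of $X$, the conductor contains $1$.
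\end{proof}

Put $M_m=B\,j_m(\LL)$. This module is stable under differentiation, because $j_m(y)'=j_m[\ell_1,y]$. The next proposition says that the jets of $\LL$ have no singularities on $X$.

\begin{proposition}\label{bundle}
The $B$-module $M_m$ is finitely generated. It is therefore a vector bundle with connection on $X$, of rank $\dim U_m$.
\end{proposition}

\begin{proof}
Fix $q\in X$. Let $\m_q\subset B$ be its maximal ideal, and let $\OO_q\subset K_q$ be the completions of $B$ and $K$ at $q$.

We first show that $M_{2l}\ne\m_qM_{2l}$. Otherwise $j_{2l}(\ell_1)=\sum a_i\,j_{2l}(y_i)$ with $a_i\in\m_q$ and $y_i\in\LL$. Choose $f\in K$ with a simple pole at $q$ and no other poles on $X$. Then $fa_i\in B$, and Lemma \ref{jets}(a) gives
$$-\ell_{f'}=[\ell_f,\ell_1]=\sum[\ell_{fa_i},y_i]\in\LL .$$
This is impossible, since $f'$ has a pole at $q$.

A torsion-free module of finite rank over a complete discrete valuation ring is the direct sum of a free module and a divisible module \cite{Kap}. We have just seen that $\OO_q\otimes_BM_{2l}$ is not divisible. So it admits a non-zero $\OO_q$-linear map to $\OO_q$.

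Now consider the $\LL$-module $\bigcup_m\Hom_K(\MM_m,K_q)$. Extend scalars to a field $\Phi$ containing both $K_q$ and $F$ over $K$. By Proposition \ref{field} the module becomes $\Phi\otimes D$, so by Lemma \ref{irr} it is irreducible over $K_q$. The functionals whose values on the jets of $\LL$ have poles of bounded order form a $K_q$-subspace stable under $\LL$. This subspace is non-zero by the previous paragraph, so it is everything. Hence the localization of every $M_m$ at $q$ is finitely generated.

Finally, let $M'\subset M_m$ be the $B$-span of a $K$-basis of $\MM_m$. All localizations of the torsion module $M_m/M'$ are finite-dimensional. For all but finitely many $q$, the localization of $M'$ is stable under $\del$. At such $q$, the operators $\del$ and $t$ act on the localization of $M_m/M'$ with $[\del,t]=1$, and taking traces shows that this space is zero. So $M_m/M'$ is finite-dimensional.
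\end{proof}

\section{Classification of simple superalgebras of linear growth}

We recall the Tannakian description of connections (\cite{DM}, Theorems 2.11 and 3.2; \cite{Ka}). Let $M$ be a vector bundle with connection on a smooth irreducible affine curve $X$, and let $q_0\in X$. Let $\langle M\rangle$ be the category of connections generated by $M$ under direct sums, tensor products, duals and subquotients. Then there is a linear algebraic group $G$ such that the fibre functor $M'\mapsto M'(q_0)$ is a tensor equivalence between $\langle M\rangle$ and the finite-dimensional rational $G$-modules. Moreover, there is a principal $G$-bundle $\operatorname{Spec}P\to X$ with connection such that the inverse functor is $V\mapsto(P\otimes V)^G$.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (a)$\Rightarrow$(b) holds by definition.

(b)$\Rightarrow$(c). We keep the notation of Section 6. The inclusion $B\subset\OO$ defines a point $q_0\in X$. Evaluation at $x=0$ maps the fibre $M_m(q_0)$ onto $U_m$. By Proposition \ref{bundle}, this map is an isomorphism.

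Consider the following linear maps: the projections $U_{m+1}\to U_m$, the maps $U_{m+1}\to U_m$ induced by $\ad e_0$, the parity operators, the brackets $U_{m'}\otimes U_{m'}\to U_m$, and the maps $\C\to U_m$ with $1\mapsto j_m(e_k)$. Since $B\LL$ is a subalgebra of $\OO\hot\s$ containing all $e_k$, the $\OO$-linear extension of each map restricts to a morphism of the corresponding connections. For $m\ge l$, the first two maps together embed $M_{m+1}$ into $M_m\oplus M_m$. So all $M_m$ belong to $\langle M_l\rangle$.

Let $G$ and $P$ be attached to $M_l$. All the maps just listed are $G$-equivariant, so $G$ acts on $\s=\varprojlim U_m$ as required in (T2). We obtain an isomorphism
$$\varprojlim M_m\cong(P\hot\s)^G$$
of Lie superalgebras over $B$, which commutes with differentiation and preserves each $e_k$. It carries $\LL$ into $\s(P)^G$ and preserves $\ell_b$ for $b\in B$. Under this embedding, $B\,j_m(\LL)=(P\otimes U_m)^G$. Lemma \ref{jets}(b) gives $I(\s(P)^G)\subset\LL$, and equality holds because $\LL$ is simple.

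(c)$\Rightarrow$(a). Let $\g=\s(P)^G$ be any twisted form. The functor $V\mapsto(P\otimes V)^G$ is an exact tensor functor from finite-dimensional rational $G$-modules to finitely generated projective $B$-modules. Put $\DD_m=(P\otimes D_m)^G$ and $\DD=\bigcup\DD_m$, and let $\tau=\del\otimes1+1\otimes T$. Then
$$\g=\{s\in\Hom_B(\DD,B)\mid s(\tau\alpha)=s(\alpha)'\text{ for all }\alpha\in\DD\}.$$
By Lemma \ref{E}, $\tau$ induces injective $B$-linear maps $\DD_m/\DD_{m-1}\to\DD_{m+1}/\DD_m$. Their cokernels are projective, and they vanish for $m\ge l$. Lift these cokernels to $\DD$ and add $\DD_1$. This gives a finitely generated projective submodule $\EE$ such that every element of $\DD$ is uniquely a finite sum $\sum\tau^k\alpha_k$ with $\alpha_k\in\EE$. Hence restriction identifies $\g$ with $\Hom_B(\EE,B)$.

Fix finitely many generators $\alpha_i$ of $\EE$. For $s\in\g$, let $\deg s\ge0$ be the largest order of a pole of the functions $s(\alpha_i)$ at the punctures of $X$. Each $[s_1,s_2](\alpha_i)$ is a fixed $B$-bilinear expression in finitely many derivatives of the $s_1(\alpha_j)$ and $s_2(\alpha_j)$. So $\deg[s_1,s_2]\le\deg s_1+\deg s_2+c$ for a constant $c\ge1$. By the Riemann--Roch theorem, the spaces $\FF_n=\{s\mid\deg s\le c(n-1)\}$ have dimension $O(n)$. Thus $\g$, and with it $I(\g)$, has linear growth.

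A point of $\operatorname{Spec}P$ over $q\in X$ gives an evaluation homomorphism $\g\to\s$ and identifies $\DD/\m_q\DD$ with $D$. The image of $s$ takes the value $s(\alpha)^{(k)}(q)$ on $\tau^k\alpha$. So this homomorphism is the Taylor expansion at $q$ of sections of the bundle $\Hom_B(\EE,B)$. It is therefore injective and has dense image. The closure of the image of $I(\g)$ is a non-zero closed ideal, so $I(\g)$ has dense image too.

Let $J$ be a non-zero ideal of $I(\g)$. By the same argument, $J$ has dense image in $\s$ for every $q$. Nakayama's lemma gives $B\,j_{2l}(J)=(P\otimes U_{2l})^G$. By Lemma \ref{vect}(a) we have $\ell_B\subset I(\g)$, so $[\ell_B,J]\subset J$. Lemma \ref{jets}(b) now gives $J=I(\g)$. Thus $I(\g)$ is simple.

Finally, choose finitely many $y_i\in I(\g)$ whose jets generate $(P\otimes U_{2l})^G$ over $B$. By Lemma \ref{jets}(b), the $y_i$ and $\ell_B$ generate $I(\g)$. By Lemma \ref{vect}(a), $\ell_B$ is generated by $\V$ and the elements $\ell_b$, where $b$ runs over a finite set of generators of the algebra $B$. So $I(\g)$ is finitely generated.
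\end{proof}

\section{Lie algebras and twisted loop superalgebras}

\begin{corollary}
The simple Lie algebras of linear growth that contain $\V$ are exactly the algebras $\Der\C[X]$, where $X$ is an irreducible affine curve \'etale over $\C^*$.
\end{corollary}

\begin{proof}
The only purely even algebra in (\ref{list}) is $\C[[x]]\del$. The image of $\iota$ in it is closed and simple, so it does not lie in the prosolvable subalgebra $x\C[[x]]\del$. After a change of coordinate, the image contains $\del$. A closed infinite-dimensional subspace of $\C[[x]]$ stable under $\del$ is the whole space. So $\iota$ is onto, $G$ acts trivially on $\s$, and $\s(P)^G=B\del$.
\end{proof}

Next we show how a single twisting automorphism, as in the Kac--van de Leur conjecture, comes out of our description. We do not need $\ad L_0$ to be diagonalizable for this. Let $\Lambda$ be the differential algebra spanned by $t^\lambda(\log t)^k$ with $\lambda\in\C$, $k\ge0$. Let $\mu$ be its automorphism given by analytic continuation around the origin.

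\begin{corollary}
Let $\LL\supset\V$ be simple of linear growth, and suppose that $\ad L_0$ is locally finite. Then there are a conformal pair $(\s,\iota)$, an integer $d\ge1$ and a continuous automorphism $\theta$ of $\s$ fixing all $e_k$, such that
$$\LL\cong I\big(\s(\Lambda)^{\mu^d\otimes\theta}\big).$$
\end{corollary}

\begin{proof}
Use the notation of Section 6, and embed $\Lambda$ in $\OO$ by choosing a branch of the logarithm at $p$. For $y\in\LL$ we have $j_m[\ell_t,y]=t\,j_m(y)'+j_m[e_1,y]$. Here $\ad e_1$ acts through the finite-dimensional space $U_m$ and commutes with $t\del$. So the coordinates of $j_m(y)$ are annihilated by non-zero polynomials in $t\del$, and hence lie in $\Lambda$.

In particular, $B$ is a $t\del$-stable algebra of algebraic functions in $\Lambda$. It is therefore spanned by rational powers of $t$, and $B=\C[t^{\pm1/d}]=\Lambda^{\mu^d}$ for some $d$.

Each $M_m$ is free over $B$. The determinant of the map $\Lambda\otimes_BM_m\to\Lambda\otimes U_m$ generates a non-zero $\del$-stable ideal of $\Lambda$. Such an ideal contains an eigenvector $t^\lambda$ of $t\del$, so the map is an isomorphism. The automorphism $\mu^d\otimes1$ of its source commutes with differentiation. It therefore preserves the space of constants $U_m$, on which it acts by some $\theta_m$.

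The $\theta_m$ respect the projections, the parity, the brackets and the $e_k$. So they define an automorphism $\theta$ of $\s$, and $M_m=(\Lambda\otimes U_m)^{\mu^d\otimes\theta}$. Lemma \ref{jets}(b) and the simplicity of $\LL$ finish the proof.
\end{proof}

Our arguments leave open the range between linear and quadratic growth.

\medskip\noindent
{\bf Question.} {\it Let $\LL\supset\V$ be a finitely generated simple Lie superalgebra of Gelfand--Kirillov dimension less than $2$. Must $\LL$ have linear growth?}

\end{document}
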